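\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{construction}[theorem]{Construction}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\m}{\mathcal}

\begin{document}

\title{A sharp product bound for cross-intersecting families\\ with prescribed diversity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diversity of a family is the least number of members whose removal leaves a star. Huang proved that if $\m A,\m B\subset\binom{[n]}k$ are cross-intersecting and both have diversity at least one, then $|\m A||\m B|$ is at most the square of the size of the Hilton--Milner family.

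In this paper, we determine the maximum of $|\m A||\m B|$ for all $n\ge2k\ge6$ under arbitrary lower bounds $\gamma_1,\gamma_2\le\binom{n-3}{k-2}$ on the two diversities. The cases $\gamma_1=\gamma_2=0$ and $\gamma_1=\gamma_2=1$ are the bounds of Pyber and of Huang. When $\gamma_1=\gamma_2$, the maximum is the square of the largest size of an intersecting family that satisfies the same condition. For $n>36k$, this identity fails as soon as the lower bound exceeds $\binom{n-3}{k-2}$. As a consequence, we obtain a product version of the stability theorem of Frankl and of Kupavskii and Zakharov for all $n>2k$, together with its extremal pairs.
\end{abstract}

\section{Introduction}
We write $[n]=\{1,\dots,n\}$, $[a,b]=\{a,\dots,b\}$, and $\binom Zk$ for the family of $k$-subsets of $Z$. A family is {\it intersecting} if no two of its members are disjoint. It is a {\it star} if its members share an element, and {\it non-trivial} otherwise. A {\it full star} consists of all $k$-sets through one element. Let $\Delta(\m F)$ be the maximum degree of $\m F$. The {\it diversity} of $\m F$ is $\gamma(\m F):=|\m F|-\Delta(\m F)$, so $\m F$ is non-trivial exactly when $\gamma(\m F)\ge1$.

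For $n>2k$, an intersecting family $\m F\subset\binom{[n]}k$ has at most $\binom{n-1}{k-1}$ members, by the Erd\H{o}s--Ko--Rado theorem \cite{EKR}. If it is non-trivial, then it has at most $h(n,k):=\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$ members, by the Hilton--Milner theorem \cite{HM}. Larger diversity forces a smaller size. For $z\in[n]$ and $P,Q\subset[n]\setminus\{z\}$, put
\begin{align*}
\m H_z(P;Q)&:=\{F\in\tbinom{[n]}k: z\in F,\ F\cap Q\ne\emptyset\}\cup\{F\in\tbinom{[n]}k: z\notin F,\ P\subset F\},\\
h_u(n,k)&:=\binom{n-1}{k-1}-\binom{n-u-1}{k-1}+\binom{n-u-1}{n-k-1}.
\end{align*}
Thus $h_k(n,k)=h(n,k)$, and $|\m H_z(P;Q)|=h_u(n,k)$ when $|P|=|Q|=u$.

\begin{theorem}[Frankl \cite{F87}, Kupavskii--Zakharov \cite{KZ}]\label{FKZ}
Let $n>2k$, let $3\le u\le k$ be real, and let $\m F\subset\binom{[n]}k$ be intersecting.
\begin{itemize}
\item[\rm(i)] If $\gamma(\m F)\ge\binom{n-u-1}{n-k-1}$, then $|\m F|\le h_u(n,k)$.
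\item[\rm(ii)] If $u\ge4$ is an integer, $\Delta(\m F)\le\binom{n-1}{k-1}-\binom{n-u-1}{k-1}$ and $|\m F|=h_u(n,k)$, then $\m F=\m H_z(P;P)$ for some $z$ and some $u$-set $P$.
\end{itemize}
\end{theorem}

Let $f(n,k,d)$ be the largest size of an intersecting family in $\binom{[n]}k$ with diversity at least $d$. Kupavskii \cite{Kup} determined its exact values in the range covered by Theorem~\ref{FKZ}.

Families $\m A,\m B$ are {\it cross-intersecting} if each member of $\m A$ meets each member of $\m B$. The first two theorems above have the following product versions.

\begin{theorem}[Pyber \cite{Pyber}]\label{pyber}
If $n\ge2k\ge4$ and $\m A,\m B\subset\binom{[n]}k$ are cross-intersecting, then $|\m A||\m B|\le\binom{n-1}{k-1}^2$. For $n>2k$, equality requires $\m A=\m B$ to be a full star.
\end{theorem}

\begin{theorem}[Huang \cite{Huang}]\label{huang}
If $n\ge2k\ge6$ and $\m A,\m B\subset\binom{[n]}k$ are cross-intersecting and both non-trivial, then $|\m A||\m B|\le h(n,k)^2$.
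\end{theorem}

Frankl and Wang proved Theorem~\ref{huang} for $k\ge8$ \cite{FW1,FW2}, and Frankl proved it for $k=3$ \cite{F3}. Wu and Zhang have since extended it to different uniformities \cite{WZ1}. Cross $t$-intersecting versions are treated in \cite{WL,WZ2}, and larger covering numbers in \cite{FLW}.

For general diversity, the closest results are those of Frankl and Kupavskii \cite{FK} and of Huang and Kupavskii \cite{HK}; see also Wen and Lv \cite{WL} for $t\ge2$. They describe pairs in which {\it both} families are large. They do not bound the product, which can be large while one family is small.

In this paper, we solve the product problem for all lower bounds on the two diversities up to $\binom{n-3}{k-2}$. Let $\m L(Z,t,k)$ consist of the first $t$ members of $\binom Zk$ in lexicographic order. Let $g(t)$ be the number of $(k-1)$-subsets of $[2,n]$ that meet every member of $\m L([2,n],t,k)$. The function $g$ is non-increasing, $g(0)=\binom{n-1}{k-1}$, and
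\begin{equation}\label{gvalues}
g\Bigl(\tbinom{n-u-1}{k-u}\Bigr)=\binom{n-1}{k-1}-\binom{n-u-1}{k-1}\qquad(u=2,\dots,k).
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\ge2k\ge6$, and let $0\le\gamma_1,\gamma_2\le\binom{n-3}{k-2}$ be integers. The maximum of $|\m A||\m B|$ over cross-intersecting $\m A,\m B\subset\binom{[n]}k$ with $\gamma(\m A)\ge\gamma_1$ and $\gamma(\m B)\ge\gamma_2$ equals
\[
M(\gamma_1,\gamma_2):=\max\Bigl\{(\alpha+g(\beta))(\beta+g(\alpha)):\ \gamma_1\le\alpha\le\tbinom{n-3}{k-2},\ \gamma_2\le\beta\le\tbinom{n-3}{k-2}\Bigr\}.
\]
\end{theorem}

The value is attained by the following pairs.

\begin{construction}\label{con}
For $0\le\alpha,\beta\le\binom{n-3}{k-2}$, let
\[
\m F_{\alpha,\beta}:=\m L([2,n],\alpha,k)\cup\{F\in\tbinom{[n]}k: 1\in F,\ F\text{ meets every member of }\m L([2,n],\beta,k)\}.
\]
\end{construction}

Every member of the two lexicographic families contains $\{2,3\}$. Hence $\m F_{\alpha,\beta}$ and $\m F_{\beta,\alpha}$ are cross-intersecting, and $\m F_{\alpha,\beta}$ contains all $k$-sets through $\{1,2\}$ or $\{1,3\}$. In particular, each $z\ne1$ is avoided by at least $\binom{n-3}{k-2}$ members. So $|\m F_{\alpha,\beta}|=\alpha+g(\beta)$ and $\gamma(\m F_{\alpha,\beta})=\alpha$.

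For equal lower bounds the answer takes a simpler form.

\begin{corollary}\label{cor}
Let $n\ge2k\ge6$ and $0\le d\le\binom{n-3}{k-2}$. If $\m A,\m B\subset\binom{[n]}k$ are cross-intersecting and $\gamma(\m A),\gamma(\m B)\ge d$, then
\[
|\m A||\m B|\le f(n,k,d)^2,
\]
and this is best possible. In particular, if $n>2k$ and $\gamma(\m A),\gamma(\m B)\ge\binom{n-u-1}{n-k-1}$ for a real $3\le u\le k$, then $|\m A||\m B|\le h_u(n,k)^2$.
\end{corollary}

The bound $h_u(n,k)^2$ is sharp for integer $u$, and we find all pairs that attain it.

\begin{theorem}\label{thm:equality}
Let $n>2k$, let $3\le u\le k$ be an integer, and let $\m A,\m B\subset\binom{[n]}k$ be cross-intersecting with $\gamma(\m A),\gamma(\m B)\ge\binom{n-u-1}{k-u}$. Then $|\m A||\m B|=h_u(n,k)^2$ if and only if
\[
(\m A,\m B)=(\m H_z(P;Q),\m H_z(Q;P)),
\]
where $P\cap Q\ne\emptyset$ and either $|P|=|Q|=u$, or $u=3$ and $|P|=|Q|=2$.
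\end{theorem}

The case $d=1$ of Corollary~\ref{cor} is Theorem~\ref{huang}, which we do not use. The case $u=k$ of Theorem~\ref{thm:equality} is Huang's classification for $n>2k$. For fixed $u,k$ and large $n$, the ratio $h_u(n,k)^2/h(n,k)^2$ tends to $(u/k)^2$.

We use Daykin's shifts \cite{Daykin} and stop just before the diversity condition fails. This device, and the use of regular bipartite graphs, come from \cite{F87,KZ,FK}. As in \cite{Huang}, we compress sections lexicographically and handle balanced pairs through their sum. For unbalanced pairs the sum can be too large. We bound the excess by applying a theorem of Frankl and Kupavskii to sections of the two families.

\paragraph{Organization.}
Section~\ref{sec:pre} collects the tools. Section~\ref{sec:red} derives Theorem~\ref{thm:main} from three lemmas, which are proved in Sections~\ref{sec:small}--\ref{sec:asym}. Theorem~\ref{thm:equality} is proved in Section~\ref{sec:eq}. Section~\ref{sec:con} shows that the range of $d$ in Corollary~\ref{cor} is best possible when $n>36k$.

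\section{Preliminaries}\label{sec:pre}

{\bf Notation.}
\begin{itemize}
\item $\m F(X\overline Y):=\{F\setminus X: F\in\m F,\ X\subset F,\ F\cap Y=\emptyset\}$. We abbreviate this to $\m F(1)$, $\m F(\bar1)$, $\m F(1\bar2)$, and so on. Thus $\gamma(\m F)=\min_z|\m F(\bar z)|$.
\item A family $\m F\subset\binom Zr$ is {\it L-initial} if $\m F=\m L(Z,|\m F|,r)$. A set $W\subset Z$ with $|W|\le r$ is {\it full} in $\m F$ if $\m F$ contains every $r$-subset of $Z$ that contains $W$.
\item To {\it compress} a family on $Z$, group its members by their part outside $Z$. In each group, replace the parts inside $Z$ by an L-initial family of the same size.
\item Binomial coefficients with negative lower index are $0$. For a ground set of size $m$ and uniformity $t$, put
\[
G_t=\tbinom{m-4}{t-3},\quad H_t=\tbinom{m-4}{t-2},\quad E_t=G_t+H_t=\tbinom{m-3}{t-2},\quad D_t=\tbinom{m-2}{t-2},\quad T_t=D_t+2E_t.
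\]
For $m=n$ and $t=k$ we drop the subscript.
\end{itemize}

We need two forms of the Kruskal--Katona theorem.

\begin{theorem}[Hilton \cite{Hilton}]\label{hilton}
If $m\ge r+s$ and $\m X\subset\binom{[m]}r$, $\m Y\subset\binom{[m]}s$ are cross-intersecting, then so are $\m L([m],|\m X|,r)$ and $\m L([m],|\m Y|,s)$.
\end{theorem}

\begin{theorem}[see \cite{Mors,FG}]\label{unique}
Let $v\ge r>t\ge1$ be integers. If $\m F$ consists of $\binom vr$ sets of size $r$, and at most $\binom vt$ sets of size $t$ lie in members of $\m F$, then $\m F=\binom Vr$ for a $v$-set $V$.
\end{theorem}

We apply Theorem~\ref{hilton} as follows, without further comment. Suppose that $\m X$ is $r$-uniform, $\m Y\subset\binom Zs$, $|Z|\ge r+s$, and $\m X,\m Y$ are cross-intersecting. They remain so after both are compressed on $Z$. Moreover, if $W$ is full in $\m Y$, then every member of $\m X$ meets $W$. In particular, two cross-intersecting families on $Z$ cannot both be larger than the full stars of their uniformities. Also, for cross-intersecting $\m A,\m B\subset\binom{[n]}k$ with $n\ge2k$,
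\begin{equation}\label{deg}
|\m A(z)|\le g(|\m B(\bar z)|)\qquad\text{for all }z\in[n].
\end{equation}

\begin{lemma}\label{lym}
If $m\ge r+s$ and $\m X\subset\binom{[m]}r$, $\m Y\subset\binom{[m]}s$ are cross-intersecting, then $|\m X|/\binom mr+|\m Y|/\binom ms\le1$. The inequality is strict if $m>r+s$ and both families are non-empty.
\end{lemma}
\begin{proof}
The pair is an independent set in the bipartite disjointness graph between $\binom{[m]}r$ and $\binom{[m]}s$. This graph is biregular, and it is connected when $m>r+s$.
\end{proof}

\begin{lemma}\label{stop}
Let $m\ge r+s$, and let $\m X\subset\binom{[m]}r$, $\m Y\subset\binom{[m]}s$ be cross-intersecting with $\gamma(\m X)\ge c>\gamma(\m L([m],|\m X|,r))$. Then there are cross-intersecting pairs $(\m X_1,\m Y_1)$ and $(\m X_2,\m Y_2)$ on $[m]$, with the same uniformities and sizes as $(\m X,\m Y)$, such that
\[
\gamma(\m X_1)\ge c>|\m X_2(\bar1)|,\qquad \m X_1(\bar1\bar2)\subset\m X_2(\bar1),\qquad \m Y_1(\bar1\bar2)\subset\m Y_2(\bar1).
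\]
\end{lemma}
\begin{proof}
Let $U,V$ be disjoint sets of equal size with $\min U<\min V$. Daykin's shift $S_{U,V}$ replaces each member $F$ with $F\cap(U\cup V)=V$ by $(F\setminus V)\cup U$, unless that set is already a member. If one of the families is not L-initial, then some shift changes the pair. Apply such a shift, with $|U|$ least, to both families.

We recall why the pair stays cross-intersecting. Suppose that a new member $(F\setminus V)\cup U$ of one family is disjoint from a member $F'$ of the other. Then $F'$ avoids $U$, so it is an old member that was not moved, and $V':=F'\cap V\ne\emptyset$. Take $U'\subset U$ with $|U'|=|V'|$ and $\min U\in U'$. The set $(F'\setminus V')\cup U'$ is an old member of the second family. For $V'=V$ this holds because $F'$ was not moved, and otherwise by the choice of $U$. But this set is disjoint from $F$, a contradiction.

Each step lowers the sum of the lexicographic positions, so the process ends at the L-initial pair. Let $(\m X_1,\m Y_1)\to(\m X_2,\m Y_2)$ be the first step after which $|\m X_2(\bar i)|<c$ for some $i$. The degree of $i$ has grown, so $i\in U$. Choose $j\in V$. Members avoiding $j$ are not moved. Now relabel $i,j$ as $1,2$.
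\end{proof}

\begin{lemma}\label{sums}
Let $r,s\ge2$ and $m\ge r+s$.
\begin{itemize}
\item[\rm(i)] Let $\m X\subset\binom{[3,m]}{r-1}$, $\m Y\subset\binom{[3,m]}{s-1}$ be non-empty and cross-intersecting, with $|\m X|\ge G_r$ and $|\m Y|\ge G_s$. Then
\[
\frac{|\m X|-E_r}{H_r}+\frac{|\m Y|-E_s}{H_s}\le0.
\]
\item[\rm(ii)] Let $\m P\subset\binom{[2,m]}{r-1}$, $\m Q\subset\binom{[2,m]}s$ be cross-intersecting, with $|\m Q|\ge\max\{G_s,1\}$. If $|\m P|>D_r+G_r$ or $|\m Q|\le E_s+H_s$, then
\[
\frac{|\m P|-D_r-E_r}{H_r}+\frac{|\m Q|-E_s}{H_s}\le0.
\]
\end{itemize}
For $m=n$ and $r=s=k$, the conclusions are $|\m X|+|\m Y|\le2E$ and $|\m P|+|\m Q|\le T$.
\end{lemma}
\begin{proof}
We may assume that all the families are L-initial.

(i) There is nothing to prove unless, say, $|\m X|>E_r$. Then $\{3\}$ is full in $\m X$, so every member of $\m Y$ contains $3$. Some member of $\m X$ avoids $3$, so $s\ge3$. As $|\m Y|\ge G_s$, the set $\{3,4\}$ is full in $\m Y$, and every member of $\m X$ meets it. Lemma~\ref{lym}, applied to $\m X(\bar34)$ and $\m Y(3\bar4)$ on $[5,m]$, gives
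\begin{equation}\label{tight}
\frac{|\m X|-E_r}{H_r}+\frac{|\m Y|-G_s}{H_s}\le1,
\end{equation}
which is the assertion.

(ii) If $|\m P|\le D_r+G_r$, then the first fraction is at most $-1$ and the second is at most $1$. Otherwise $\{2\}$ is full in $\m P$, and every member of $\m Q$ contains $2$. Apply (i) to $\m P(\bar2)$ and $\m Q(2)$.
\end{proof}

For $r\ge3$, the next lemma is a special case of the theorem of Frankl and Kupavskii \cite{FK}. We also need $r\le2$, so we include a proof.

\begin{lemma}\label{FKlem}
Let $1\le r<s$, $s\ge3$ and $m\ge2s-1$. If $\m X\subset\binom{[m]}r$, $\m Y\subset\binom{[m]}s$ are cross-intersecting with $|\m X|>T_r$ and $|\m Y|>T_s$, then $\gamma(\m Y)<G_s$.
\end{lemma}
\begin{proof}
If $r=1$, then $\m Y$ is a star. Let $r\ge2$, and note that $G_r\le H_r$ and $G_s\le H_s$. Exactly $T_t-G_t$ of the $(t-1)$-subsets of an $(m-1)$-set meet three given elements. Hence, for every cross-intersecting pair with the given sizes and every $z$, compression yields
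\begin{equation}\label{imp}
|\m Y(\bar z)|\ge G_s\ \Longrightarrow\ |\m X(z)|\le T_r-G_r,\qquad\quad |\m Y(z)|\ge T_s-G_s\ \Longrightarrow\ |\m X(\bar z)|\le G_r.
\end{equation}
So $|\m Y(\bar z)|\ge G_s$ implies $|\m X(\bar z)|>G_r$.

Suppose that $\gamma(\m Y)\ge G_s$. In the L-initial pair, at most one family has a member avoiding $1$. By the above, its $s$-uniform family has diversity less than $G_s$. We may therefore apply Lemma~\ref{stop} with the roles of the families exchanged and $c=G_s$. Thus $\gamma(\m Y_1)\ge G_s>|\m Y_2(\bar1)|$, and $\gamma(\m X_1)>G_r$.

We claim that $\gamma(\m Y_1)>E_s+H_s$. If $|\m Y_1(\bar z)|\le E_s+H_s$, then $|\m Y_1(z)|>D_s+G_s$. So Lemma~\ref{sums}(ii) applies both to $(\m X_1(z),\m Y_1(\bar z))$ and to $(\m Y_1(z),\m X_1(\bar z))$. Adding the two inequalities gives $(|\m X|-T_r)/H_r+(|\m Y|-T_s)/H_s\le0$, which is false. In the same way, $\gamma(\m X_1)>E_r+H_r$.

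Finally, $|\m Y_1(\bar1\bar2)|<G_s\le H_s$. Since $|\m Y_2(1)|>T_s-G_s$, \eqref{imp} gives $|\m X_1(\bar1\bar2)|\le|\m X_2(\bar1)|\le H_r$. Hence $|\m X_1(1\bar2)|>E_r$ and $|\m Y_1(\bar12)|>E_s$. These are cross-intersecting families on $[3,m]$, both larger than full stars, a contradiction.
\end{proof}

From now on $k\ge3$. Besides $G=\binom{n-4}{k-3}$ and $H=\binom{n-4}{k-2}$, we use
\[
N=\tbinom{n-1}{k-1},\quad K=\tbinom{n-4}{k-1},\quad J=\tbinom{n-4}{k-4},\quad H'=\tbinom{n-5}{k-2},\quad G'=\tbinom{n-5}{k-3},\quad J'=\tbinom{n-5}{k-4},\quad G''=\tbinom{n-6}{k-3}.
\]
Pascal's identity and \eqref{gvalues} give
\begin{gather*}
E=H+G,\qquad D=H+2G+J,\qquad T=3H+4G+J,\qquad N=T+K-G,\\
H=H'+G',\qquad g(G)=T-G=D+E+H,\qquad g(E)=T-E=D+E.
\end{gather*}
For $n>2k$, put $x:=G/H=\frac{k-2}{n-k-1}\in(0,1)$. Comparing ratios of consecutive binomial coefficients, we get $K>G$ and
\begin{equation}\label{ratios}
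HJ\le G^2,\qquad GK<H^2,\qquad JK\le GH,\qquad H'\le\frac H{1+x},\qquad J'\le\min\{J,G/2\}.
\end{equation}
In particular, $J\le x^2H$, $G/K>x^2$ and $(1-x^2)H'\le H-G$.

\begin{lemma}\label{two}
Let $n>2k$, and let $\m X,\m Y$ be cross-intersecting.
\begin{itemize}
\item[\rm(i)] Let $\m X\subset\binom{[3,n]}{k-2}$ and $\m Y\subset\binom{[3,n]}k$. If $|\m Y|\le H+G''$, then $|\m X|+|\m Y|\le D$. If $|\m Y|=H+w$ with $0\le w\le K$, then $|\m X|+|\m Y|\le D+(1-x^2)w$.
\item[\rm(ii)] If $\m X,\m Y\subset\binom{[3,n]}{k-1}$ and $|\m Y|=E+H+w$ with $w\ge0$, then $|\m X|+|\m Y|\le2E+(1-x^2)w$.
\end{itemize}
\end{lemma}
\begin{proof}
Assume that both families are L-initial.

(i) If $|\m Y|\le H$, then every member of $\m Y$ contains $\{3,4\}$. At most $D-H$ members of $\m X$ meet $\{3,4\}$, and $|\m X(\bar3\bar4)|+|\m Y(34)|\le H$ by Lemma~\ref{lym}.

Let $|\m Y|=H+w$ with $0\le w\le K$. Then $\{3,4\}$ is full in $\m Y$, every member of $\m Y$ contains $3$, and $|\m Y(3\bar4)|=w$. So $|\m X|\le G+J+|\m X(\bar34)|$. Lemma~\ref{lym} gives $|\m X(\bar34)|\le G(1-w/K)\le G-x^2w$, which proves the second bound. If $w\le G''$, then every member of $\m Y(3\bar4)$ contains $\{5,6\}$. At most $G-G''$ members of $\m X(\bar34)$ meet $\{5,6\}$, and by Lemma~\ref{lym} at most $G''-w$ avoid it. This proves the first bound.

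(ii) Here $\{3\}$ and $\{4\}$ are full in $\m Y$, so every member of $\m X$ contains $\{3,4\}$. Lemma~\ref{lym}, applied to $\m X(34)$ and $\m Y(\bar3\bar4)$, gives $|\m X|\le G(1-w/K)\le G-x^2w$.
\end{proof}

The last lemma turns the diversity of $\m A$ into degree bounds for sections of $\m B$. Let $t_\rho:=\binom{n-\rho-1}{k-1}-\binom{n-\rho-4}{k-1}$, so that $t_1=E+H+H'$ and $t_2=H+2H'-G''$.

\begin{lemma}\label{section}
Let $\rho\in\{1,2\}$, $n\ge2k+\rho$ and $0\le d\le G$. Let $\m A,\m B\subset\binom{[n]}k$ be cross-intersecting with $\gamma(\m A)\ge d$. Then, for every $\rho$-set $R$ and every $y\notin R$,
\[
|\m B(y\overline R)|\le t_\rho+g(d)-g(G).
\]
\end{lemma}
\begin{proof}
As $g(d)\ge g(G)$, we may assume that $|\m B(y\overline R)|>t_\rho$. Let $Z=[n]\setminus(R\cup\{y\})$, so $|Z|\ge2k-1$. Compress $\m B(y\overline R)$ and $\m A(\bar y)$ on $Z$, obtaining $\m P$ and $\m Q$. Let $W$ consist of the first three elements of $Z$. Then $\m P$ contains all $(k-1)$-subsets of $Z$ that meet $W$, so every member of $\m Q$ contains $W$.

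Add to $\m P$ the $(k-1)$-subsets of $[n]\setminus\{y\}$ that meet both $R$ and $W$. There are $g(G)-t_\rho$ of them. The enlarged family is still cross-intersecting with $\m Q$, so its size is at most $g(|\m Q|)\le g(d)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:red}
In the three lemmas below, $n>2k\ge6$ and $\m A,\m B\subset\binom{[n]}k$ are cross-intersecting. Throughout, we write $a=|\m A|$ and $b=|\m B|$. The first lemma disposes of pairs in which one family is very small.

\begin{lemma}\label{L1}
If $a\le4G+2J$, then $ab<T^2$.
\end{lemma}

The second lemma covers pairs in which the smaller family has large diversity.

\begin{lemma}\label{L2}
If $a\le b$ and $\gamma(\m A)\ge G$, then $ab<T^2$ or $a+b\le2T$.
\end{lemma}

The third lemma covers pairs in which one family is close to a star and the other is far from that star.

\begin{lemma}\label{L3}
If $|\m A(\bar1)|=\gamma(\m A)=\alpha<G$ and $|\m B(\bar1)|>E$, then
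\[
ab<\max\{T^2,\ (\alpha+g(E))(E+g(\alpha))\}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $M=M(\gamma_1,\gamma_2)$. Construction~\ref{con} shows that $M$ is attained, so only the upper bound remains. The choice $\alpha=\beta=E$ gives $M\ge T^2$. If $n=2k$, then $K=G$, and Lemma~\ref{lym} gives $a+b\le\binom{2k}k=2N=2T$. Hence $ab\le M$.

Let $n>2k$. By symmetry, assume that $a\le b$. If $\gamma(\m A)\ge G$, then $ab\le T^2$ by Lemma~\ref{L2}. Otherwise, relabel so that $\alpha:=|\m A(\bar1)|=\gamma(\m A)$, and put $\beta:=|\m B(\bar1)|$. Then $\gamma_1\le\alpha<G$ and $\beta\ge\gamma_2$. If $\beta>E$, then $ab<M$ by Lemma~\ref{L3}. If $\beta\le E$, then \eqref{deg} gives $ab\le(\alpha+g(\beta))(\beta+g(\alpha))\le M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $d\le\alpha\le E$, the family $\m F_{\alpha,\alpha}$ is intersecting and has diversity $\alpha$. Hence $\alpha+g(\alpha)\le f(n,k,d)$. The AM--GM inequality now gives $M(d,d)\le f(n,k,d)^2$. Equality is attained when $\m A=\m B$ is an extremal intersecting family. The last assertion follows from Theorem~\ref{FKZ}(i), since $\binom{n-u-1}{n-k-1}\le G\le E$.
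\end{proof}

\section{Small families: Proof of Lemma \ref{L1}}\label{sec:small}
We first record a bound on the sum, which is needed again in Section~\ref{sec:large}.

\begin{proposition}\label{sum2N}
If $2G+J\le a\le N$, then $a+b\le2N$.
\end{proposition}
\begin{proof}
Assume that $\m A,\m B$ are L-initial. If $a\le D$, then every member of $\m A$ contains $\{1,2\}$, and $\{1,2,3\}$, $\{1,2,4\}$ are full in $\m A$. So $|\m B(\bar1\bar2)|\le H$, and Lemma~\ref{two}(i) gives $a+|\m B(\bar1\bar2)|\le D$. At most $2N-D$ members of $\m B$ meet $\{1,2\}$, and the bound follows.

If $a\ge D$, then every member of $\m A$ contains $1$ and every member of $\m B$ meets $\{1,2\}$. By Lemma~\ref{lym},
\[
a+b\le D+N+|\m A(1\bar2)|+|\m B(\bar12)|\le D+N+\tbinom{n-2}{k-1}=2N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{L1}]
Assume that $a\ge1$ and that $\m A,\m B$ are L-initial.

Suppose that $a<G+J=\binom{n-3}{k-3}$. Choose $j\ge3$ with $\binom{n-j-1}{k-j-1}\le a<\binom{n-j}{k-j}$. Then $[j+1]$ is full in $\m A$, so $b\le(j+1)N$. The quantity $(j+1)\binom{n-j}{k-j}$ decreases with $j$. Hence $ab<4\binom{n-3}{k-3}N\le4D^2\le T^2$.

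Suppose that $G+J\le a\le2G+J$. Then $[3]$ is full in $\m A$, so $b\le\binom nk-\binom{n-3}k=3K+6H+4G+J$. By \eqref{ratios},
\[
ab\le6H^2+15HG+6HJ+8G^2+6GJ+J^2<(3H+4G+J)^2=T^2.
\]

Finally, suppose that $2G+J\le a\le4G+2J$. Then $a<T<N$, and Proposition~\ref{sum2N} gives
\begin{align*}
T^2-ab&\ge(T-a)^2-2a(K-G)\ge(3H-J)^2-2(4G+2J)(K-G)\\
&>H^2\bigl((3-x^2)^2-(8+4x)(1-x^2)\bigr)=H^2(1-2x-x^2)^2\ge0.\qedhere
\end{align*}
\end{proof}

\section{The large-diversity case: Proof of Lemma \ref{L2}}\label{sec:large}
Suppose, for a contradiction, that $ab\ge T^2$ and $\delta:=a+b-2T>0$. Then $b>T$. We have $a\le N$ because $a\le b$, and $a>4G+2J$ by Lemma~\ref{L1}.

\begin{claim}\label{num}
Neither of the following holds:
\[
{\rm(a)}\ \ a\le D+3G\ \text{ and }\ \delta\le H-G;\qquad\quad{\rm(b)}\ \ a\le D+2G\ \text{ and }\ \delta\le2(H-G).
\]
\end{claim}
\begin{proof}
We have $T^2-ab=(T-a)^2-a\delta$. Under (a), this is at least $H^2$ times
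\[
(2-x)^2-(1+5x+x^2)(1-x)=(1-x)(3-5x)+x^3.
\]
This is clearly positive for $0<x\le3/5$. For $x>3/5$ it exceeds $-\frac15+\frac{27}{125}>0$. Under (b), $T^2-ab$ is at least $H^2$ times
\[
4-2(1+4x+x^2)(1-x)=2-6x(1-x)+2x^3>0.
\]
Both contradict $ab\ge T^2$.
\end{proof}

Since $a\le N$, the family $\m L([n],a,k)$ is a star. Apply Lemma~\ref{stop} with $c=G$. Rename the first resulting pair $(\m A,\m B)$, and let $(\m A_2,\m B_2)$ be the second. The sizes are unchanged, and $\gamma(\m A)\ge G$ still holds. Write
\[
a_{11}=|\m A(12)|,\quad a_{10}=|\m A(1\bar2)|,\quad a_{01}=|\m A(\bar12)|,\quad a_{00}=|\m A(\bar1\bar2)|,
\]
and define $b_{ij}$ likewise. With $\m X:=\m A_2(1)\subset\binom{[2,n]}{k-1}$, we have
\begin{equation}\label{state}
a_{00}<G,\qquad a<|\m X|+G,\qquad\text{$\m X$ and $\m B(\bar1\bar2)$ are cross-intersecting.}
\end{equation}

\begin{claim}\label{divB}
$\gamma(\m B)>E+H$.
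\end{claim}
\begin{proof}
By \eqref{deg}, every $z$ satisfies $|\m B(z)|\le T-G$, so $|\m B(\bar z)|>G$. If $|\m B(\bar z)|\le E+H$, then $|\m B(z)|>D+G$. Lemma~\ref{sums}(ii) then bounds both $|\m A(z)|+|\m B(\bar z)|$ and $|\m B(z)|+|\m A(\bar z)|$ by $T$. This contradicts $\delta>0$.
\end{proof}

Put $\eta:=0$ if $\max\{a_{10},a_{01}\}\ge G$, and $\eta:=H-G>0$ otherwise.

\begin{claim}\label{excess}
$\delta\le a_{11}+b_{00}-D+\eta$.
\end{claim}
\begin{proof}
Suppose first that $a_{10}\ge G$. If $b_{01}\ge G$, then $a_{10}+b_{01}\le2E$ by Lemma~\ref{sums}(i). If $b_{01}<G$, then $b_{00}>H$ by Claim~\ref{divB}. After compression on $[3,n]$, the set $\{3,4\}$ is full in $\m B(\bar1\bar2)$. So $a_{10}\le E+H$, and again $a_{10}+b_{01}\le2E$. Also $a_{00}+b_{11}\le D$ by Lemma~\ref{two}(i). Together these give
\begin{equation}\label{half}
|\m A(\bar2)|+|\m B(2)|=a_{10}+b_{01}+a_{00}+b_{11}\le T.
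\end{equation}

Suppose next that $a_{10}<G$. Then $G\le|\m A(\bar2)|<2G\le E+H$, so \eqref{half} follows from Lemma~\ref{sums}(ii). Lemma~\ref{section}, with $R=\{1\}$, $y=2$ and $d=G$, gives $b_{01}\le E+H+H'$. If $b_{01}\le E+H$, then $a_{10}+b_{01}\le2E$. Otherwise Lemma~\ref{two}(ii) gives $a_{10}+b_{01}\le2E+(1-x^2)H'\le2E+H-G$.

The same statements hold with $1$ and $2$ exchanged. Therefore
\[
a+b\le T+a_{11}+b_{00}+\min\{a_{10}+b_{01},\,a_{01}+b_{10}\}\le T+a_{11}+b_{00}+2E+\eta.
\]
As $2E=T-D$, the claim follows.
\end{proof}

We now distinguish three cases according to $b_{00}$. The bounds on $|\m X|$ and $a_{11}$ below come from compressing $\m X$, $\m A(12)$ and $\m B(\bar1\bar2)$ on $[3,n]$, a set of size at least $2k-1$.

\medskip\noindent{\bf Case 1: $b_{00}\le H+G''$.}
By Lemma~\ref{two}(i) and Claim~\ref{excess}, $0<\delta\le\eta$. So $\delta\le H-G$ and $a_{10},a_{01}<G$. Hence $a<D+3G$, contrary to Claim~\ref{num}(a).

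\medskip\noindent{\bf Case 2: $H+G''<b_{00}\le H+H'$.}
Lemma~\ref{two}(i) gives $a_{11}+b_{00}\le D+H-G$, so $\delta\le H-G+\eta$. After compression, $\{3,4\}$ and $\{3,5,6\}$ are full in $\m B(\bar1\bar2)$. Thus $a_{11}\le D-H$, and every member of $\m X$ contains $3$, $\{4,5\}$ or $\{4,6\}$. So $|\m X|\le D+2G$.

If $\eta=0$, then \eqref{state} gives $a<D+3G$, contrary to Claim~\ref{num}(a). If $\eta>0$, then $a<a_{11}+3G\le D+2G$, contrary to Claim~\ref{num}(b).

\medskip\noindent{\bf Case 3: $b_{00}>H+H'$.}
After compression, $\{3,4\}$ and $\{3,5\}$ are full in $\m B(\bar1\bar2)$. Every member of $\m X$ and of $\m A(12)$ then contains $3$ or $\{4,5\}$. So $|\m X|\le D+G$ and $a_{11}\le G+J+J'\le G+2J$. The first bound gives $a<D+2G$. The second, with $a>4G+2J$ and $a_{00}<G$, gives $\eta=0$. By Claim~\ref{num}(b), it is enough to show that $\delta\le2(H-G)$.

If $n=2k+1$, then $K=H$, and Proposition~\ref{sum2N} gives $\delta\le2(N-T)=2(H-G)$.

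Let $n\ge2k+2$. We show that $b_{00}\le H+2H'$. On the ground set $[3,n]$, of size $m=n-2$,
\[
T_k=H+2H',\qquad G_k=G'',\qquad T_{k-1}+T_{k-2}=3G+J.
\]
Since $|\m X|>a-G>3G+J$, we have $|\m X(\bar2)|>T_{k-1}$ or $|\m X(2)|>T_{k-2}$. If $b_{00}>H+2H'$, then Lemma~\ref{FKlem} provides $y\in[3,n]$ that is avoided by fewer than $G''$ members of $\m B(\bar1\bar2)$. By Lemma~\ref{section} with $R=\{1,2\}$ and $d=G$, at most $t_2$ members contain $y$. Hence $b_{00}<t_2+G''=H+2H'$, a contradiction.

For $n\ge2k+2$ we have $K=H'+\binom{n-5}{k-1}\ge2H'$. So Lemma~\ref{two}(i) applies, and Claim~\ref{excess} gives $\delta\le2(1-x^2)H'\le2(H-G)$. This completes the proof of Lemma~\ref{L2}.\qed

\section{The asymmetric case: Proof of Lemma \ref{L3}}\label{sec:asym}
Put $\beta:=|\m B(\bar1)|$ and $\theta:=g(\alpha)$. Then $D+E+H\le\theta\le N$ and $b\le\theta+\beta$. By Lemma~\ref{L1}, we may assume that $a>4G+2J$, so $|\m A(1)|>3G+J$.

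\begin{claim}\label{beta}
$\beta\le\theta-D+H$.
\end{claim}
\begin{proof}
This is clear if $\beta\le E+2H$, so suppose that $\beta>E+2H$. On the ground set $[2,n]$ we have $T_{k-1}=3G+J$, $T_k=E+2H$ and $G_k=G'$. Lemma~\ref{FKlem}, applied to $\m A(1)$ and $\m B(\bar1)$, gives $y\in[2,n]$ with $|\m B(\bar1\bar y)|<G'$. By Lemma~\ref{section}, $|\m B(\bar1y)|\le t_1+\theta-g(G)=\theta-D+H'$. Now use $H'+G'=H$.
\end{proof}

Write $\beta=E+w$, where $w>0$. We have $|\m A(1)|\le D+\xi$, where
\[
\xi:=\begin{cases}
E-w&\text{if }w\le H,\\
G&\text{if }H<w\le H+H',\\
J'&\text{if }H+H'<w\le H+K,\\
0&\text{if }w>H+K.
\end{cases}
\]
The first line is Lemma~\ref{sums}(ii). For the others, compress on $[2,n]$. In the second range $\{2,3\}$ and $\{2,4\}$ are full in $\m B(\bar1)$, in the third so is $\{2,5\}$, and in the fourth so is $\{2\}$.

Thus $ab\le(D+\xi+\alpha)(\theta+E+w)$. Since $g(E)=D+E$, it suffices to prove that
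\[
\Lambda:=(D+E+\alpha)(\theta+E)-(D+\xi+\alpha)(\theta+E+w)=(E-\xi)(\theta+E)-(D+\xi+\alpha)w
\]
is positive.

In the first range, $\Lambda=w(\theta-D-\alpha+w)>0$.

In the second range, $\alpha<G$ and $\theta+E\ge4H+4G+J$. By \eqref{ratios},
\[
\Lambda>H(4H+4G+J)-(H+4G+J)(H+H')\ge H^2\Bigl(3-\frac{1+4x+x^2}{1+x}\Bigr)>0.
\]

In the last two ranges we use Claim~\ref{beta}, which says that $\theta+E\ge w+2H+4G+J$. Together with $\alpha<G$ and $D-E=G+J$, it gives
\[
\Lambda>(E-\xi)(2H+4G+J)-(2G+J+2\xi)w.
\]
In the third range, \eqref{ratios} now yields
\[
\Lambda>(H+G/2)(2H+4G+J)-(2G+3J)(H+K)\ge2G^2-2HJ\ge0.
\]
In the fourth range, Claim~\ref{beta} and $\theta\le N$ give $w\le2H+K$. Hence
\[
\Lambda>(H+G)(2H+4G+J)-(2G+J)(2H+K)\ge2HG+4G^2-HJ-JK>0.
\]
This completes the proof of Lemma~\ref{L3}.\qed

\section{Characterization of extremal families: Proof of Theorem \ref{thm:equality}}\label{sec:eq}
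In this section $n>2k$. We begin with a description that holds for all $\gamma_1,\gamma_2$.

\begin{proposition}\label{center}
Let $(\m A,\m B)$ attain the maximum in Theorem~\ref{thm:main}, and suppose that $M(\gamma_1,\gamma_2)>T^2$. Then there is $z$ such that $\alpha:=|\m A(\bar z)|$ and $\beta:=|\m B(\bar z)|$ are at most $E$, and $|\m A(z)|=g(\beta)$, $|\m B(z)|=g(\alpha)$.
\end{proposition}
\begin{proof}
In the proof of Theorem~\ref{thm:main}, only the last case can give $ab=M>T^2$. In that case both applications of \eqref{deg} must be equalities.
\end{proof}

The value $T^2=h_3(n,k)^2$ needs a separate argument.

\begin{proposition}\label{threshold}
If $\m A,\m B\subset\binom{[n]}k$ are cross-intersecting, $a=b=T$ and $\gamma(\m A)\ge G$, then there is $z$ with $|\m A(\bar z)|=|\m B(\bar z)|\in\{G,E\}$.
\end{proposition}
\begin{proof}
We first show that, for every cross-intersecting pair with $a=b=T$,
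\begin{equation}\label{gap}
G\le|\m A(\bar z)|<E+H\quad\Longrightarrow\quad|\m A(\bar z)|=|\m B(\bar z)|\in\{G,E\}.
\end{equation}
Indeed, $|\m B(\bar z)|\ge G$ by \eqref{deg}, and $|\m A(z)|>D+G$. So Lemma~\ref{sums}(ii) applies to $(\m A(z),\m B(\bar z))$ and to $(\m B(z),\m A(\bar z))$. Both sums must equal $T$, and hence $|\m A(\bar z)|=|\m B(\bar z)|$. For the first pair, equality holds in Lemma~\ref{sums}(i) with the sizes $|\m A(z)|-D>G$ and $|\m B(\bar z)|$. Either both sizes equal $E$, or one exceeds $E$. In the latter case the other equals $G$, by \eqref{tight} and the strict form of Lemma~\ref{lym}. This proves \eqref{gap}.

It remains to rule out $\gamma(\m A)>E$. Suppose that this holds, and apply Lemma~\ref{stop} with $c=E+1$. As before, call the two pairs $(\m A,\m B)$ and $(\m A_2,\m B_2)$, and define $a_{ij},b_{ij}$. By \eqref{deg}, $\gamma(\m B)\ge G$. Then \eqref{gap} and its symmetric form give $\gamma(\m A),\gamma(\m B)\ge E+H$. Also $|\m A_2(1)|\ge D+E$. By compression this forces $|\m B_2(\bar1)|\le E$, so $|\m B_2(1)|\ge D+E$.

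We claim that $a_{00}\le H$. Otherwise, compress the cross-intersecting families $\m A(\bar1\bar2)$ and $\m B_2(1)$ on $[3,n]$. Every member of $\m B_2(1)$ then meets both $\{3,4\}$ and $\{3\}\cup[5,k+3]$, which gives $|\m B_2(1)|<D+E$. In the same way, $b_{00}\le H$.

Hence $a_{10},b_{01}\ge E$. By Theorem~\ref{pyber}, $\m A(1\bar2)=\m B(\bar12)$ is a full star in $\binom{[3,n]}{k-1}$, say with center $y$. It follows that $b_{00}=H$, and that every member of $\m A(\bar1\bar2)$ and $\m B(\bar1\bar2)$ contains $y$. So every member of $\m A(\bar y)$ contains $2$. Compress $\m A(2\bar y)$ and $\m B(\bar1\bar2y)$ on $[3,n]\setminus\{y\}$. The second family has size $H$, so it becomes a full star. Therefore $|\m A(\bar y)|\le E$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equality}]
The listed pairs are cross-intersecting and have the required sizes and diversities; note that $h_2(n,k)=h_3(n,k)=T$. Conversely, suppose that $ab=h_u(n,k)^2$. We first find $z$ and $v$ such that
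\begin{equation}\label{form}
|\m A(\bar z)|=|\m B(\bar z)|=\tbinom{n-v-1}{k-v},\qquad|\m A(z)|=|\m B(z)|=\tbinom{n-1}{k-1}-\tbinom{n-v-1}{k-1},
\end{equation}
where $v=u$, or $u=3$ and $v=2$.

If $u=3$, then Lemma~\ref{L2} gives $a=b=T$, and \eqref{form} follows from Proposition~\ref{threshold}.

Let $u\ge4$. For $3\le j<k$ we have $h_{j+1}(n,k)-h_j(n,k)=\binom{n-j-2}{k-2}-\binom{n-j-2}{k-j}>0$. So $h_u(n,k)>T$, and we may take $z,\alpha,\beta$ from Proposition~\ref{center}. The intersecting families $\m F_{\alpha,\alpha}$ and $\m F_{\beta,\beta}$ have size at most $h_u(n,k)$, by Theorem~\ref{FKZ}(i). Their sizes add up to $a+b\ge2h_u(n,k)$, so both equal $h_u(n,k)$. Their maximum degrees satisfy the hypothesis of Theorem~\ref{FKZ}(ii), since $\alpha,\beta\ge\binom{n-u-1}{k-u}$. Hence $\alpha=\beta=\binom{n-u-1}{k-u}$, and \eqref{form} holds with $v=u$.

Now consider the complements, within $[n]\setminus\{z\}$, of the members of $\m A(\bar z)$. These are $\binom{n-v-1}{n-k-1}$ sets of size $n-k-1>k-1$. None of them contains a member of $\m B(z)$, so together they contain at most $\binom{n-v-1}{k-1}$ sets of size $k-1$. By Theorem~\ref{unique}, $\m A(\bar z)$ consists of all $k$-subsets of $[n]\setminus\{z\}$ that contain some fixed $v$-set $P$. Then $\m B(z)$ consists of all $(k-1)$-subsets of $[n]\setminus\{z\}$ that meet $P$. Exchanging the families gives a $v$-set $Q$, and $(\m A,\m B)=(\m H_z(P;Q),\m H_z(Q;P))$. If $P$ and $Q$ were disjoint, they would extend to disjoint $k$-subsets of $[n]\setminus\{z\}$. Hence $P\cap Q\ne\emptyset$.
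\end{proof}

\section{Concluding remarks}\label{sec:con}
One may ask whether the maximum in Corollary~\ref{cor} equals $f(n,k,d)^2$ for every $d$. It does not. Frankl and Wang \cite{FWdiv} proved that, for $n>36k$, no intersecting family in $\binom{[n]}k$ has diversity greater than $\binom{n-3}{k-2}$. Cross-intersecting pairs can go beyond this value.

\begin{proposition}
For $n\ge2k\ge6$ there are cross-intersecting $\m A,\m B\subset\binom{[n]}k$ with $\gamma(\m A),\gamma(\m B)>\binom{n-3}{k-2}$.
\end{proposition}
\begin{proof}
Start with the $k$-sets containing $\{1,2\}$ or $\{3,4\}$ in $\m A$, and those containing $\{1,3\}$ or $\{2,4\}$ in $\m B$. Add $\{1,4\}\cup[5,k+2]$ and $\{2,3\}\cup[5,k+2]$ to both families. The pair is cross-intersecting. In either family, each $z\le4$ is avoided by $E+1$ members, and each $z\ge5$ by at least $2E-J'>E$ members.
\end{proof}

We have not determined the maximum product for lower bounds above $\binom{n-3}{k-2}$. Nor have we treated different uniformities, where Theorem~\ref{thm:main} does not carry over unchanged. Already for $\gamma_1=\gamma_2=1$, there are parameters for which the extremal pair has a family consisting of all sets through two fixed elements and one further set \cite{Huang,WZ1}. Such a family is too small to arise from the analogue of Construction~\ref{con}. A common generalization of Theorem~\ref{thm:main} and the theorem of Wu and Zhang \cite{WZ1} remains open.

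\end{document}
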